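\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Largest Sets of Orthogonal Sequences with the Window Property for Variable-Rate CDMA Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code-division multiple-access (CDMA) system with several data rates cuts its spreading sequences of length $2^m$ into windows of length $2^v$, and it needs low correlation on all of these windows at once. We determine exactly how many Boolean masks can meet this requirement. For every odd $t$ and every $m\ge t$ we construct $2^t$ functions in $m$ variables such that, on every window with $v\ge t$ variables, the sum of any two of them is bent if $v$ is even and semi-bent if $v$ is odd. No larger family exists, even if only the shortest window is considered. We also construct vectorial bent functions with $t$ outputs that remain bent on all windows with an even number $v\ge 2t$ of variables. This meets Nyberg's bound and settles an open problem of Zhang, Xie and Pasalic. As an application we obtain orthogonal variable spreading factor codes for hexagonal networks with any prescribed re-use distance.
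\end{abstract}

\section{Introduction}

In a synchronous CDMA system the users of one cell are separated by the rows of a Sylvester--Hadamard matrix of order $2^m$. Other cells are served by multiplying all rows by a fixed $\pm1$ sequence, called a mask. If two masks are given by Boolean functions $f$ and $g$, the correlations between the rows of the two resulting matrices are the Walsh coefficients of $f+g$. For one fixed length, the largest possible number of masks is classical. It is $2^{m-1}$ for even $m$ and correlation $2^{m/2}$, as attained by the Kerdock code \cite{Kerdock}. It is $2^m$ for odd $m$ and correlation $2^{(m+1)/2}$, as attained by the Gold functions \cite{MS}.

A system with orthogonal variable spreading factor (OVSF) codes \cite{Dinan} does not work at one fixed length. A fast user sends a new data symbol in every window of $2^v$ chips, so the correlation must be small on each window and for each admissible $v$. Yang, Kim and Kumar \cite{YKK} introduced this \emph{window property} for the correlation between a mask and the Hadamard sequences. When different cells use different masks, it is needed for every pair of masks. Hunt and Smith \cite{HS} used a computer search to find semi-bent functions for the hexagonal assignment of \cite{SHP} whose windows stay semi-bent down to about half of the variables. Zhang, Xie and Pasalic \cite{ZXP} doubled the number of users per cell in \cite{SHP} for almost all $m$ by adding a vectorial bent function to a short design. They observed that this gives no control of the intermediate windows, and they asked for a vectorial bent function whose windows would provide it.

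The difficulty is that the optimal families of length $2^m$ are built from a field whose degree depends on $m$, and restriction to a subspace does not respect this structure. Direct sums do not help either. Among $2^t$ quadratic masks, two have the same quadratic part on the first $r$ variables of a new summand whenever $\binom r2<t$. On that window their correlation is too large by a factor of about $2^{r/2}$.

In this paper we show that the window property nevertheless costs nothing. If optimal correlation is required on all windows of length at least $2^{v_0}$, then the largest number of masks is exactly
\[
2^{2\lceil v_0/2\rceil-1},
\]
whatever the total length $2^m$ may be (Theorem~\ref{th:main}). This is the Kerdock or Gold number for the shortest window alone. We also find the exact number when only the semi-bent bound is required, and the exact answer for vectorial bent functions (Theorem~\ref{th:vec}). The latter yields the largest semi-bent depth that the construction of \cite{ZXP} can have (Theorem~\ref{th:depth}). To our knowledge, no earlier construction gives an unbounded number of masks with the window property over an unbounded range of lengths.

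The constructions are explicit and rest on one observation. In characteristic two the matrix
\begin{equation}\label{eq:idea}
\begin{pmatrix} a^2&a\\ a&0\end{pmatrix}
\end{equation}
depends additively on $a\in\FF_{2^t}$, yet its Schur complement $a\cdot a^{-2}\cdot a=1$ is the same for all $a\neq0$. The binary coordinates of the second block can therefore be introduced one at a time without any nonzero $a$ making the matrix singular. This step can be repeated indefinitely.

The rest of the paper is arranged as follows. Section~\ref{sec:prel} contains the definitions and the upper bounds. Section~\ref{sec:main} gives the two optimal constructions. In Section~\ref{sec:cells} we assign OVSF codes to hexagonal cells for any re-use distance, and compare them with earlier designs. Section~\ref{sec:univ} gives one sequence of masks that serves all family sizes at once. Section~\ref{sec:conc} lists what remains open.

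\section{Preliminaries}\label{sec:prel}

Let $\B_m$ be the set of Boolean functions of $x=(x_1,\dots,x_m)\in\F^m$. The Walsh coefficients of $f\in\B_m$ are
\[
W_f(\omega)=\sum_{x\in\F^m}(-1)^{f(x)+\omega\cdot x},\qquad \omega\in\F^m .
\]
They satisfy Parseval's equation $\sum_\omega W_f(\omega)^2=2^{2m}$. The function $f$ is \emph{bent} if all of them equal $\pm2^{m/2}$, and \emph{semi-bent} if all of them lie in $\{0,\pm2^{\lfloor m/2\rfloor+1}\}$. The components of a vectorial function are the nonzero linear combinations of its coordinate functions. It is called bent or semi-bent if all its components are. We use Nyberg's bound \cite{Nyberg}: a vectorial bent function from $\F^v$ to $\F^t$, with $v\geq 2$, has $t\le v/2$.

The sequence $\overline f$ has the entry $(-1)^{f(x)}$ in position $\sum_i x_i2^{i-1}$. Thus $x_1$ varies fastest, which reverses the numbering of the variables in \cite{ZXP}. The Hadamard matrix with mask $f$ has the rows $\overline{f+\omega\cdot x}$, $\omega\in\F^m$.

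For $0\le v\le m$ and $c\in\F^{m-v}$, the function $f(x_1,\dots,x_v,c)\in\B_v$ is a \emph{$v$-window} of $f$. Its sequence is a block of $2^v$ consecutive entries of $\overline f$. We write $\W_v(f)$ for the largest absolute value of a Walsh coefficient of a $v$-window of $f$. So $\W_v(f+g)$ is the largest correlation, over one such block, between a row with mask $f$ and a row with mask $g$.

\begin{definition}\label{def:window}
The masks $g_1,\dots,g_K\in\B_m$ have the \emph{window property down to $v_0$} if
\[
\W_v(g_i+g_j)\le 2^{\lceil v/2\rceil}\qquad\text{for all } i\ne j \text{ and } v_0\le v\le m .
\]
They have the \emph{weak window property down to $v_0$} if the same holds with the semi-bent bound $2^{\lfloor v/2\rfloor+1}$. The largest possible values of $K$ are denoted by $K(m,v_0)$ and $K'(m,v_0)$, respectively.
\end{definition}

For even $v$ the bound $2^{v/2}$ is the least that Parseval's equation allows. For odd $v$ the bound $2^{(v+1)/2}$ is the customary benchmark \cite{ZXP}. Adding $g_1$ to all masks, we may assume that the family contains the Sylvester--Hadamard matrix. Following \cite{HS}, a function in $\B_m$ has \emph{semi-bent depth} $r$ if all its $v$-windows with $m-r\le v\le m$ are semi-bent.

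A binary matrix is alternating if it is symmetric with zero diagonal. For an infinite matrix $A$, we write $A[v]$ for its leading $v\times v$ submatrix.

\begin{lemma}\label{lem:quad}
Let $A$ be an infinite alternating matrix and let $q(x)=\sum_{i<j\le m}A_{ij}x_ix_j$. Suppose that $A[2k]$ is nonsingular. Then, whenever they are defined, the $2k$-windows of $q$ are bent, the $(2k-1)$-windows are semi-bent, and $\W_{2k-2}(q)\le2^k$.
\end{lemma}

\begin{proof}
Every $v$-window of $q$ is the quadratic form with matrix $A[v]$ plus an affine function. If $A[v]$ has rank $2h$, its nonzero Walsh coefficients are $\pm2^{v-h}$ \cite[Ch.~15]{MS}. The rank is even, and deleting the last row and column lowers it by at most two. Hence $A[2k-1]$ has rank $2k-2$, and $A[2k-2]$ has rank at least $2k-4$.
\end{proof}

The next bound is the classical fourth-moment bound of Sidelnikov and Levenshtein (see \cite{Lev}). It applies to masks of any algebraic degree.

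\begin{lemma}\label{lem:upper}
Let $v\ge2$ and $g_1,\dots,g_K\in\B_v$. If $\W_v(g_i+g_j)\le2^{\lceil v/2\rceil}$ for all $i\ne j$, then $K\le 2^{2\lceil v/2\rceil-1}$.
\end{lemma}

\begin{proof}
Put $n=2^v$ and $\zeta=2^{\lceil v/2\rceil}$. Let $s$ and $s'$ run through the $Kn$ rows of the $K$ Hadamard matrices. Then
\[
\sum_{s,s'}(s\cdot s')^4=\sum_{i_1,i_2,i_3,i_4}\Big(\sum_s s_{i_1}s_{i_2}s_{i_3}s_{i_4}\Big)^2\ge(3n^2-2n)(Kn)^2,
\]
because $3n^2-2n$ quadruples of indices split into two equal pairs. For a fixed $s$, its own matrix contributes $n^4$ to the left side. Each other matrix contributes at most $\zeta^2n^2$, by Parseval's equation. Therefore $(3n-2)K\le n^2+(K-1)\zeta^2$. This gives $K\le n/2$ if $\zeta^2=n$, and $K\le n$ if $\zeta^2=2n$.
\end{proof}

\section{Vectorial bent functions and masks with the window property}\label{sec:main}

Throughout this section $\FF=\FF_{2^t}$ and $\Tr:\FF\to\F$ is the trace. Orthogonality in $\FF$ refers to the form $\Tr(XY)$. Fix dual bases $e_1,\dots,e_t$ and $e_1^*,\dots,e_t^*$ of $\FF$. For $0\le r\le t$ put
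\[
E_r=\langle e_1,\dots,e_r\rangle,\qquad E_r^*=\langle e_1^*,\dots,e_r^*\rangle .
\]
No nonzero element of one of these spaces is orthogonal to the other space. For $a\in\FF$ and $j\ge0$ let $a_j=a^{2^{-j}}$. Thus $a_0=a$, $a_{j+1}^2=a_j$, and $a_j$ depends additively on $a$.

\subsection{Construction of vectorial bent functions with bent windows}

\begin{construction}\label{con:1}
Let $V$ be the space of vectors $\xi=(X,Y_0,Y_1,Z_1,Y_2,Z_2,\dots)$ with entries in $\FF$, only finitely many of them nonzero. Define $H:V\to\FF$ by
\begin{equation}\label{eq:H}
H(\xi)=XY_0+\sum_{j\ge1}\big(XY_j+Y_{j-1}Z_j\big)^{2^j}.
\end{equation}
The binary variables are ordered as follows. First come the $t$ coordinates of $X$ and the $t$ coordinates of $Y_0$. Then, for $n=1,2,\dots$ in turn, come
\[
Y_{n,1},\,Z_{n,1},\,Y_{n,2},\,Z_{n,2},\,\dots,\,Y_{n,t},\,Z_{n,t},
\]
where $Y_n=\sum_iY_{n,i}e_i$ and $Z_n=\sum_iZ_{n,i}e_i^*$. Setting all but the first $u$ variables to zero gives a function $H_u:\F^u\to\FF\cong\F^t$.
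\end{construction}

The components of $H$ are the quadratic forms $h_a=\Tr(aH)$ with $a\neq0$. Since $\Tr(aX^{2^j})=\Tr(a_jX)$, the alternating form of $h_a$ is
\begin{equation}\label{eq:B}
B_a(\xi,\xi')=\Tr\Big(\sum_{j\ge0}a_j(XY_j'+X'Y_j)+\sum_{j\ge1}a_j(Y_{j-1}Z_j'+Y_{j-1}'Z_j)\Big).
\end{equation}
For $n\ge1$ and $0\le r\le t$, let $V_{n,r}\subset V$ be defined by $Y_n\in E_r$, $Z_n\in E_r^*$, and $Y_j=Z_j=0$ for $j>n$. This is the space of the first $2tn+2r$ variables.

\begin{lemma}\label{lem:B}
For every $a\ne0$, the form $B_a$ is nondegenerate on every $V_{n,r}$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in V_{n,r}$ satisfies $B_a(\xi,\xi')=0$ for all $\xi'\in V_{n,r}$. Varying the $Y_j'$, the $Z_j'$ and $X'$, respectively, we obtain
\begin{gather}
a_jX+a_{j+1}Z_{j+1}=0\quad(0\le j<n),\qquad a_nX\perp E_r,\label{eq:r1}\\
a_jY_{j-1}=0\quad(1\le j<n),\qquad a_nY_{n-1}\perp E_r^*,\label{eq:r2}\\
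a_0Y_0+a_1Y_1+\dots+a_nY_n=0.\label{eq:r3}
\end{gather}
As $a_j=a_{j+1}^2$, condition \eqref{eq:r1} gives $Z_j=a_jX$ for $1\le j\le n$. In particular $Z_n=a_nX$ lies in $E_r^*$ and is orthogonal to $E_r$. So $Z_n=0$, and hence $X$ and all $Z_j$ vanish.

By \eqref{eq:r2} we have $Y_j=0$ for $j\le n-2$. Then \eqref{eq:r3} reads $a_n^2Y_{n-1}+a_nY_n=0$, that is, $Y_n=a_nY_{n-1}$. This element lies in $E_r$, and by \eqref{eq:r2} it is orthogonal to $E_r^*$. So $Y_n=Y_{n-1}=0$.
\end{proof}

\begin{theorem}\label{th:vec}
Let $t\ge1$ and $u\ge2t-1$.
\begin{enumerate}[i)]
\item For $2t-1\le v\le u$, every $v$-window of every component of $H_u$ is bent if $v$ is even and semi-bent if $v$ is odd.
\item If $t\ge2$, no function from $\F^u$ to $\F^t$ has this property for $v=2t-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every even number that is at least $2t$ has the form $2tn+2r$. Part i) therefore follows from Lemmas~\ref{lem:quad} and~\ref{lem:B}. Part ii) is Nyberg's bound, applied to one window.
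\end{proof}

\begin{example}
Let $t=2$ and $u=8$, and let $\gamma^2+\gamma+1=0$. The basis $\gamma,\gamma^2$ of $\FF_4$ is its own dual. In this basis
\begin{align*}
h_1&=x_1x_3+x_2x_4+x_1x_5+x_3x_6+x_2x_7+x_4x_8,\\
h_\gamma&=x_1x_4+x_2x_3+x_2x_4+x_1x_5+x_2x_5+x_3x_6+x_4x_6+x_1x_7+x_3x_8 .
\end{align*}
These are bilinear forms in $(x_1,x_2,x_6,x_8)$ and $(x_3,x_4,x_5,x_7)$. The matrices of $h_1$, $h_\gamma$ and $h_1+h_\gamma$ are
\[
\begin{pmatrix}1&0&1&0\\0&1&0&1\\1&0&0&0\\0&1&0&0\end{pmatrix},\qquad
\begin{pmatrix}0&1&1&1\\1&1&1&0\\1&1&0&0\\1&0&0&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&0&1\\1&0&1&1\\0&1&0&0\\1&1&0&0\end{pmatrix}.
\]
Their leading minors of orders $2$, $3$ and $4$ all equal $1$. So the three components are bent on all windows of lengths $16$, $64$ and $256$.
\end{example}

\subsection{Construction of a largest family of masks}

Theorem~\ref{th:vec} gives $2^{v_0/2}$ masks for even $v_0$, whereas Lemma~\ref{lem:upper} permits $2^{v_0-1}$. To close this gap we replace $B_a$ by a symmetric form that is already nondegenerate on a single copy of $\FF$. We then pass from symmetric to alternating matrices by the map of Calderbank, Cameron, Kantor and Seidel \cite{CCKS}.

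From now on in this section $t$ is odd, so that $\Tr(1)=1$. Let $T=\{Y\in\FF:\Tr(Y)=0\}$. Then $T^\perp=\F$ meets $T$ only in $0$, and $\Tr(Y^2)=0$ on $T$. Thus $\Tr(YY')$ is a nondegenerate alternating form on $T$, and $T$ has a symplectic basis.

\begin{construction}\label{con:2}
Let $V^0=\{\xi\in V:Y_0\in T\}$. Order its binary coordinates as in Construction~\ref{con:1}, except that $Y_0$ now has $t-1$ coordinates, taken pair by pair in a symplectic basis of $T$. For $a\in\FF$ let $S_a$ be the infinite binary matrix of the symmetric form
\begin{equation}\label{eq:S}
S_a(\xi,\xi')=B_a(\xi,\xi')+\Tr\big(a^2XX'+aZ_1Z_1'\big),\qquad \xi,\xi'\in V^0 .
\end{equation}
Let the column vector $d_a$ be the diagonal of $S_a$, and define
\[
A_a=\begin{pmatrix}0&d_a^{\mathsf T}\\ d_a&S_a+d_ad_a^{\mathsf T}\end{pmatrix},\qquad
g_a(x)=\sum_{1\le i<j\le m}(A_a)_{ij}\,x_ix_j .
\]
\end{construction}

The matrices $A_a$ are alternating, and $S_a+S_b=S_{a+b}$.

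\begin{lemma}\label{lem:S}
For every $a\ne0$ and every odd $v\ge t$, the matrix $S_a[v]$ is nonsingular.
\end{lemma}

\begin{proof}
Let $\xi$ lie in the radical of $S_a$ on the space of the first $v$ coordinates.

\noindent\textbf{Case 1:} $t\le v\le2t-1$. This space consists of the pairs $(X,Y_0)\in\FF\times U$, where $U$ is a nondegenerate subspace of $T$. Varying $X'$ gives $a^2X+aY_0=0$, so $Y_0=aX$. Varying $Y_0'$ gives $aX\perp U$. Hence $Y_0=0$ and $X=0$.

\noindent\textbf{Case 2:} $v>2t-1$. The space is $V_{n,r}\cap V^0$ for some $n$ and $r$. The terms added in \eqref{eq:S} involve no $Y_j'$. So \eqref{eq:r1} holds as before, except that for $j=0$ we only obtain
\[
aX+a_1Z_1\in T^\perp=\F .
\]
However,
\[
0=S_a(\xi,\xi)=\Tr(a^2X^2+aZ_1^2)=\Tr(aX+a_1Z_1),
\]
and $\Tr(1)=1$. Thus $aX+a_1Z_1=0$, and \eqref{eq:r1} holds in full. As in Lemma~\ref{lem:B}, it follows that $X$ and all $Z_j$ vanish. The added terms are then zero for every $\xi'$, so \eqref{eq:r2} and \eqref{eq:r3} hold. As in Lemma~\ref{lem:B}, they force all $Y_j$ to vanish.
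\end{proof}

\begin{lemma}\label{lem:A}
For $a\ne b$ and every odd $v\ge t$, the matrix $(A_a+A_b)[v+1]$ is nonsingular.
\end{lemma}

\begin{proof}
Truncate $d_a$ and $d_b$ to length $v$. The matrix $P=S_{a+b}[v]$ is nonsingular by Lemma~\ref{lem:S}, and its diagonal is $\delta=d_a+d_b$. Since $P$ and $P^{-1}$ are symmetric, off-diagonal terms cancel in pairs, and
\begin{equation}\label{eq:one}
\delta^{\mathsf T}P^{-1}\delta=\sum_i(P^{-1})_{ii}P_{ii}=\operatorname{tr}(P^{-1}P)=1,
\end{equation}
because $v$ is odd.

Let $(\varepsilon,z)\in\F\times\F^v$ be in the kernel of $(A_a+A_b)[v+1]$. The first row gives $\delta\cdot z=0$, so $d_a\cdot z=d_b\cdot z$. The other rows then give $Pz=(\varepsilon+d_a\cdot z)\delta$. Multiplying by $\delta^{\mathsf T}P^{-1}$ and using \eqref{eq:one}, we get $\varepsilon+d_a\cdot z=\delta\cdot z=0$. Hence $Pz=0$, so $z=0$ and $\varepsilon=0$.
\end{proof}

\begin{theorem}\label{th:main}
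Let $t$ be odd and $m\ge t$.
\begin{enumerate}[i)]
\item The $2^t$ masks $g_a\in\B_m$ of Construction~\ref{con:2} have the window property down to $t$. More precisely, for $a\ne b$ and $t\le v\le m$, every $v$-window of $g_a+g_b$ is bent if $v$ is even and semi-bent if $v$ is odd.
\item For all $2\le v_0\le m$,
\[
K(m,v_0)=2^{2\lceil v_0/2\rceil-1}.
\]
\item For all $2\le v_0<m$,
\[
K'(m,v_0)=2^{2\lfloor v_0/2\rfloor+1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ This follows from Lemmas~\ref{lem:quad} and~\ref{lem:A}.

$ii)$ Take $t=2\lceil v_0/2\rceil-1\le v_0$. Part i) gives $2^t$ masks. Lemma~\ref{lem:upper}, applied to one $v_0$-window, shows that there cannot be more.

$iii)$ Take $t=2\lfloor v_0/2\rfloor+1$, so that $v_0\in\{t-1,t\}$ and $3\le t\le m$. By part i), the masks $g_a$ satisfy the semi-bent bound for $v\ge t$. They satisfy it for $v=t-1$ by the last assertion of Lemma~\ref{lem:quad} with $2k=t+1$. Conversely, the two bounds in Definition~\ref{def:window} coincide for $v=t$. So Lemma~\ref{lem:upper}, applied to one $t$-window, gives $K'(m,v_0)\le2^t$.
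\end{proof}

\begin{remark}
On the windows of length $2^{t+1}$ the masks $g_a$ give a code with the parameters of the Kerdock code. Theorem~\ref{th:main} says that this code can be lengthened indefinitely, one variable at a time, with the best correlation of a quadratic function at every step. For example, $t=3$ gives eight masks of any length that obey the semi-bent bound on every window, and nine such masks do not exist for any $m\ge3$.
\end{remark}

\section{Assignment of OVSF codes to cells}\label{sec:cells}

We label the hexagonal cells by the triples $(i_1,i_2,i_3)\in\mathbb Z^3$ with sum zero. Two cells are adjacent when they agree in one coordinate and differ by $\pm1$ in the other two. Adjacent cells are at distance $1$, so distinct cells that are congruent modulo $D$ are at distance at least $D$.

Each cell receives a mask $g\in\B_m$, a label $\alpha\in\F^d$, and the $2^{m-d}$ sequences
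\[
\big\{\overline{g+(\alpha,\beta)\cdot x}\;:\;\beta\in\F^{m-d}\big\}.
\]
On a $v$-window with $v\ge d$ these reduce, up to sign, to $2^{v-d}$ orthogonal sequences. The \emph{re-use distance} is the least distance between two cells with the same pair $(g,\alpha)$.

\begin{definition}
An assignment has \emph{correlation $\zeta$ at level $v$} if the following holds on every $v$-window. Sequences of adjacent cells are orthogonal, and sequences of cells with different pairs $(g,\alpha)$ have correlation at most $\zeta$ in absolute value.
\end{definition}

We shall often use one simple fact. If $f\in\B_{m_0}$, and $h$ depends only on the variables after the first $m_0$, then a Walsh coefficient of an $(m_0+k)$-window of $f+h$ is the product of a Walsh coefficient of $f$ and one of a $k$-window of $h$.

\subsection{Semi-bent depth of the bent concatenation}

Construction~2 of \cite{ZXP} starts from a vectorial semi-bent function $\Phi:\F^{m_0}\to\F^t$ and forms $G(x,z)=\Phi(x)+\Psi(z)$ with a vectorial bent function $\Psi:\F^u\to\F^t$. The problem posed in \cite[Section~5]{ZXP} is to choose $\Psi$ so that the components of $G$ have semi-bent depth $u$. If $m_0$ is even, the product rule and Parseval's equation exclude even depth $1$. For odd $m_0$ the complete answer is as follows.

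\begin{theorem}\label{th:depth}
Let $m_0$ be odd, $t\ge2$ and $u\ge2t$.
\begin{enumerate}[i)]
\item For $\Psi=H_u$, every component of $G$ has semi-bent depth $u-2t+1$.
\item There is no $\Psi$ for which every component of $G$ has semi-bent depth $u-2t+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ Let $v=m_0+k$ with $2t-1\le k\le u$. By Theorem~\ref{th:vec}, the nonzero Walsh coefficients of a $v$-window of a component have absolute value $2^{(m_0+1)/2}2^{\lceil k/2\rceil}=2^{\lfloor v/2\rfloor+1}$.

$ii)$ Let $k=2t-2$. By Nyberg's bound, some $k$-window of some component of $\Psi$ is not bent, so it has a Walsh coefficient of absolute value greater than $2^{k/2}$. The corresponding window of $G$ exceeds the semi-bent bound.
\end{proof}

Examples~2 and~1 of \cite{ZXP} give assignments of length $2^{m_0}$ with masks $c\cdot\Phi$, $c\in\F^t$, and labels in $\F^t$, in which adjacent cells are orthogonal. Their parameters are $(m_0,t)=(3,2)$ with re-use distance $4$, and $(m_0,t)=(5,3)$ with re-use distance $8$.

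\begin{corollary}\label{cor:48}
There are assignments with correlation $2^{\lfloor v/2\rfloor+1}$ at level $v$ that have
\begin{enumerate}[i)]
\item $2^{m-2}$ sequences per cell and re-use distance $4$, for all $3\le v\le m$ with $v\ne5$;
\item $2^{m-3}$ sequences per cell and re-use distance $8$, for all $10\le v\le m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Keep the labels and replace each mask $c\cdot\Phi$ by $c\cdot(\Phi+H_{m-m_0})$. By the product rule, two sets that were orthogonal remain so on every window with $v\ge m_0$. This covers adjacent cells, and cells with the same $c$ and different labels. For different $c$, the computation in Theorem~\ref{th:depth} applies when $k=v-m_0\ge2t-1$. For $k\in\{0,1\}$, every function of $k$ variables has Walsh coefficients of absolute value at most $2^{\lceil k/2\rceil}$.
\end{proof}

\subsection{Assignment for an arbitrary re-use distance}

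\begin{theorem}\label{th:cells}
For every $s\ge1$ there are assignments with re-use distance $2^s$ that have
\begin{enumerate}[i)]
\item $2^{m-2}$ sequences per cell and correlation $2^{\lceil v/2\rceil+1}$ at every level $2s+1\le v\le m$;
\item $2^{m-3}$ sequences per cell and correlation $2^{\lfloor v/2\rfloor+1}$ at every level $14s+4\le v\le m$.
\end{enumerate}
\end{theorem}

The bound in i) is the semi-bent bound for even $v$, and twice that bound for odd $v$. To remove this factor in ii), we use \eqref{eq:idea} a second time, now to let an additive family of masks test whether a vector is zero. Encoding a small computation in a triangular linear system is an idea familiar from Valiant's work on determinants \cite{Valiant}.

\begin{lemma}\label{lem:gadget}
Let $m_0=12s+3$. There are functions $f_p\in\B_{m_0}$, indexed by $p=(p_1,p_2,p_3)\in(\F^s)^3$, with the following properties.
\begin{enumerate}[i)]
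\item $f_p+f_{p'}=f_{p+p'}$.
\item If $p_\nu=0$, then $f_p$ does not depend on $x_\nu$.
\item If at least two of $p_1,p_2,p_3$ are nonzero, then $\W_{m_0}(f_p)\le2^{6s+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables are $x_1,x_2,x_3$, the bits $y_{\nu,l}$ and $z_{\nu,l}$ for $1\le\nu\le3$ and $1\le l\le s$, and two elements $X,Y$ of $\FF_{2^{3s}}$. Put $y_{\nu,s+1}=0$ and
\[
J(y,z)=\sum_{\nu,l}z_{\nu,l}(y_{\nu,l}+y_{\nu,l+1})+y_{1,1}y_{2,1}+y_{1,1}y_{3,1}+y_{2,1}y_{3,1}.
\]
This quadratic form in $6s$ variables is nondegenerate, since the coefficients of the $z_{\nu,l}$ are independent linear forms in $y$. Up to an affine function it is therefore a sum of $3s$ products of linear forms. Using dual bases, we find linear maps $\lambda,\mu:\F^{6s}\to\FF_{2^{3s}}$ such that $J+\Tr(\lambda\mu)$ is affine. Identify $p$ linearly with an element of $\FF_{2^{3s}}$ and define
\[
f_p=\sum_{\nu,l}p_{\nu,l}\,z_{\nu,l}(x_\nu+y_{\nu,l+1})+\Tr\big(p^2XY+pX\lambda(y,z)+pY\mu(y,z)\big).
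\]
Properties i) and ii) are clear.

For iii) we evaluate a Walsh coefficient in three steps. For any $\kappa,\kappa'\in\FF_{2^{3s}}$,
\[
\sum_{X,Y}(-1)^{\Tr(p^2XY+X(p\lambda+\kappa)+Y(p\mu+\kappa'))}=2^{3s}(-1)^{\Tr((\lambda+\kappa/p)(\mu+\kappa'/p))}.
\]
The last exponent is $J$ plus an affine function.

Next, the sum over $z$ gives a factor $2^{3s}$ and imposes the conditions
\[
y_{\nu,l}=p_{\nu,l}\,x_\nu+(1+p_{\nu,l})\,y_{\nu,l+1}+\text{const}.
\]
These determine $y$ as an affine function of $(x_1,x_2,x_3)$. In particular $y_{\nu,1}=\varepsilon_\nu x_\nu+\text{const}$, where $\varepsilon_\nu=1$ if $p_\nu\ne0$ and $\varepsilon_\nu=0$ otherwise.

What remains is $\pm2^{6s}$ times a Walsh coefficient of
\[
\varepsilon_1\varepsilon_2x_1x_2+\varepsilon_1\varepsilon_3x_1x_3+\varepsilon_2\varepsilon_3x_2x_3 .
\]
This form in three variables has rank two, so that coefficient is at most $4$ in absolute value.
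\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cells}]
$i)$ Give the cell $(i_1,i_2,i_3)$ the label $(i_1,i_2)\bmod2$. Give it the mask $g_a(x_3,\dots,x_m)$ from Theorem~\ref{th:main} with $t=2s-1$, where $a$ is an injective function of $(\lfloor i_1/2\rfloor,\lfloor i_2/2\rfloor)\bmod2^{s-1}$. Two cells receive the same mask and label exactly when they are congruent modulo $2^s$.

The masks do not depend on $x_1$ or $x_2$. Hence cells with different labels, and in particular adjacent cells, are orthogonal on every window with $v\ge2$. Cells with different masks have correlation at most $4\cdot2^{\lceil(v-2)/2\rceil}$ when $v-2\ge t$.

$ii)$ Let $p_\nu$ be the binary representation of $i_\nu\bmod2^s$. Give the cell the label $(i_2,i_3,i_1)\bmod2$ and the mask
\[
f_p(x_1,\dots,x_{m_0})+g_a(x_{m_0+1},\dots,x_m).
\]
Here $f_p$ is from Lemma~\ref{lem:gadget}, $g_a$ is from Theorem~\ref{th:main} with $t=2s+1$, and $a$ is an injective function of $(p_1,p_2)$. Again, two cells receive the same mask and label exactly when they are congruent modulo $2^s$.

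Two adjacent cells agree in some coordinate $i_\nu$. The sum of their masks is then independent of $x_\nu$, while their labels differ in position $\nu$. So they are orthogonal on every window with $v\ge3$.

Two cells that are not congruent modulo $2^s$ differ in at least two of $p_1,p_2,p_3$, because their coordinates sum to zero. They also have different values of $a$. For $v=m_0+k$ with $k\ge2s+1$, their correlation is at most $2^{6s+2}2^{\lceil k/2\rceil}=2^{\lfloor v/2\rfloor+1}$.
\end{proof}

\subsection{Comparison with other designs}

Table~\ref{tab:comp} lists the parameters, together with the levels at which each design is guaranteed to work for general $m$. For even $m$, the construction of \cite{ZXP} supplies $2^{m/2+1}$ sets of size $2^{m-2}$, and thus larger re-use distances at full length. Theorem~\ref{th:cells}~i) with $s=m/2-1$ uses $2^{m-2}$ such sets at the same correlation. The semi-bent depth found by search in \cite{HS} is about $(m-1)/2$. In our designs the shortest admissible window depends only on the re-use distance and not on $m$.

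\begin{table}[ht]
\centering
\caption{Assignments of sequences of length $2^m$ to hexagonal cells}\label{tab:comp}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Design & Users per cell & Re-use distance & Levels $v\le m$ & Correlation\\ \hline
\cite{SHP} & $2^{m-3}$ & $4$ & $v=m$ & $2^{\lfloor v/2\rfloor+1}$\\
\cite{ZXP}, $m\ne4,5$ & $2^{m-2}$ & $4$ & $v=m$ & $2^{\lfloor v/2\rfloor+1}$\\
\cite{ZXP}, almost all $m$ & $2^{m-3}$ & $8$ & $v=m$ & $2^{\lfloor v/2\rfloor+1}$\\ \hline
Corollary~\ref{cor:48} i) & $2^{m-2}$ & $4$ & $v\ge3$, $v\ne5$ & $2^{\lfloor v/2\rfloor+1}$\\
Corollary~\ref{cor:48} ii) & $2^{m-3}$ & $8$ & $v\ge10$ & $2^{\lfloor v/2\rfloor+1}$\\
Theorem~\ref{th:cells} i) & $2^{m-2}$ & $2^s$ & $v\ge2s+1$ & $2^{\lceil v/2\rceil+1}$\\
Theorem~\ref{th:cells} ii) & $2^{m-3}$ & $2^s$ & $v\ge14s+4$ & $2^{\lfloor v/2\rfloor+1}$\\ \hline
\end{tabular}
\end{table}

\section{One sequence of masks for all family sizes}\label{sec:univ}

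The families of Section~\ref{sec:main} can be lengthened freely, but their size $2^t$ has to be chosen in advance. At the price of a constant factor in $v_0$, one can also add masks without changing those already in use.

\begin{theorem}\label{th:univ}
There are infinite alternating matrices $Q_1,Q_2,\dots$ with the following property. For every $t\ge1$ and every nonzero linear combination $Q$ of $Q_1,\dots,Q_t$, the matrix $Q[v]$ is nonsingular for all even $v\ge8t$. If $t$ is a power of two, this holds for all even $v\ge4t$. In particular, for all $t$ and all $m\ge8t$ simultaneously, the $2^t$ masks spanned by $Q_1,\dots,Q_t$ have the window property down to $8t$.
\end{theorem}

\begin{proof}
Let $L_j$ be the field with $2^{2^j}$ elements and let $L=\bigcup_{j\ge0}L_j$. Start with the basis $\{1\}$ of $L_0$. Extend the basis of $L_j$ to one of $L_{j+1}$ by appending its multiple by a fixed element of $L_{j+1}\setminus L_j$. This yields a basis $\beta_1,\beta_2,\dots$ of $L$ over $\F$. Let $\pi_j:L\to L_j$ be the coordinate projection, and let $\Lambda_j(b)$ be the binary matrix of multiplication by $b$ on $L_j$. For $b\in L_j$ we have $\Lambda_{j+1}(b)=\diag(\Lambda_j(b),\Lambda_j(b))$.

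For $a\in L$ define
\[
D_j=\Lambda_j\big((\pi_ja)^{2^{-j}}\big),\qquad M_0=(0),\qquad
M_{j+1}=\begin{pmatrix}M_j&D_j\\ D_j&0\end{pmatrix}.
\]
The matrices $M_j$, of order $2^j$, are leading submatrices of one infinite matrix that depends additively on $a$. For each $j\ge0$, interchange the two halves of its block of columns $2^{j+1}+1,\dots,2^{j+2}$. Call the result $M(a)$.

Let $a\in L_j$ be nonzero. Then $D_j$ is invertible, and
\[
M_{j+1}^{-1}=\begin{pmatrix}0&D_j^{-1}\\ D_j^{-1}&D_j^{-1}M_jD_j^{-1}\end{pmatrix}.
\]
Moreover $D_{j+1}=\diag(R,R)$, where $R=\Lambda_j(a^{2^{-j-1}})$ satisfies $R^2=D_j$. The Schur complement of $M_{j+1}$ in $M_{j+2}$ is therefore
\[
D_{j+1}M_{j+1}^{-1}D_{j+1}=\begin{pmatrix}0&I\\ I&*\end{pmatrix}.
\]
After the interchange of columns it is lower triangular with unit diagonal. Thus $M(a)[k]$ is nonsingular for $2^{j+1}\le k\le2^{j+2}$. Since $a$ also lies in all the later fields, the same holds for every $k\ge2^{j+1}$.

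Let $Q_n$ be the alternating matrix of the quadratic form $\sum_{i,l}M(\beta_n)_{il}\,x_{2i-1}x_{2l}$. Given $t$, choose $j$ with $t\le2^j<2t$. A nonzero combination $Q$ of $Q_1,\dots,Q_t$ corresponds to a nonzero $a\in L_j$, and $Q[2k]$ is nonsingular exactly when $M(a)[k]$ is. This is the case for all $2k\ge2^{j+2}$. The last assertion follows from Lemma~\ref{lem:quad}.
\end{proof}

\section{Conclusions}\label{sec:conc}

The number of binary masks with the window property is determined by the shortest window alone. It equals the Kerdock or Gold number for that window. Likewise, a vectorial bent function can stay bent on every even window that Nyberg's bound allows. These results give OVSF codes of unlimited length for hexagonal networks with any re-use distance.

Three related questions are not settled here. The first is the corresponding maximum for quaternary masks. The second is the maximum size of a quasi-orthogonal family in the original sense of \cite{YKK}, where all windows are tested, but only against the Hadamard sequences. The third is whether $2^{m-2}$ users per cell, the semi-bent bound at odd levels, and an arbitrarily large re-use distance can be achieved together.

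\end{document}
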